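# Short proofs of Nie's immersion and rigidity theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nie proved that the holonomy map is an immersion on the cyclic locus of Collier's components for $\mathrm{SO}_0(n,n+1)$. He deduced this from the absence of Jacobi fields on certain minimal surfaces in pseudo-hyperbolic manifolds. We give short, independent proofs of both theorems. The first follows from one integration by parts and the fact that a cubic polynomial with four roots is zero. We prove the second under a weaker hypothesis, and answer a question of Nie along the way.

## 1. Introduction

### The immersion theorem

Fix a closed oriented surface $S$ of genus $g\ge2$ and integers $n\ge 2$ and $1\le d\le n(2g-2)$. On a Riemann surface $X$ marked by $S$, with canonical bundle $K$, consider a line bundle $M$ of degree $d$ and sections
$$\mu\in H^0(K^nM^{-1})\setminus\{0\},\qquad \nu\in H^0(K^nM).$$
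The isomorphism classes of the data $(X,M,\mu,\nu)$ form a fibre bundle $\mathcal F_d$ over Teichmüller space. Put
$$E=L_{-n}\oplus\dots\oplus L_n,\qquad L_k=K^{-k}\ \ (|k|<n),\qquad L_{\pm n}=M^{\mp1}.$$
Let $\Phi$ be the Higgs field on $E$ with entries
$$L_{-n}\xrightarrow{\mu}L_{1-n}\to\cdots\to L_{n-1}\xrightarrow{\mu}L_n,\qquad L_{n-1}\xrightarrow{\nu}L_{-n},\qquad L_n\xrightarrow{\nu}L_{1-n}.$$
The two unlabelled arrows adjacent to $L_0$ are $1/\sqrt2$, and the others are $1$. The Higgs bundle $(E,\Phi)$ is stable, and its holonomy lies in a smooth component $\mathcal X_d$ of the $\mathrm{SO}_0(n,n+1)$-character variety [C2]. This defines a smooth map $\Psi:\mathcal F_d\to\mathcal X_d$.

**Theorem 1** ([N, §6.2]). *The map $\Psi$ is an immersion.*

### The rigidity theorem

Let $Y$ be a pseudo-Riemannian manifold of dimension $2n$ and constant curvature $-1$. Following [N], a connected oriented spacelike minimal surface $\Sigma\subset Y$ is an *A-surface* if there is an orthogonal splitting $TY|_\Sigma=T_1\oplus\dots\oplus T_n$ into plane bundles such that:

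- $T_1=T\Sigma$, and $(-1)^{k+1}\langle\cdot,\cdot\rangle$ is positive definite on $T_k$;
- the Levi-Civita connection has no component $T_j\to T_k$ with $|j-k|\ge2$;
- its components $\alpha_k\in\Omega^1(\mathrm{Hom}(T_{k-1},T_k))$ take values in conformal (possibly zero) linear maps for $2\le k\le n-1$.

Write $(\alpha_k)$ for the order of vanishing of $\alpha_k$, a function on $\Sigma$, with the value $+\infty$ if $\alpha_k\equiv0$. In Nie's notation, $(\alpha_n)=\min\{(\alpha_n^+),(\alpha_n^-)\}$.

**Theorem 2.** *Let $\Sigma$ be a closed A-surface of genus $g\ge2$. Suppose that none of $\alpha_2,\dots,\alpha_{n-1}$ vanishes identically and that*
$$(\alpha_2)\le(\alpha_3)\le\dots\le(\alpha_n).\tag{1}$$
*Then $\Sigma$ has no nonzero Jacobi field.*

Nie [N, §5.2] proves this assuming also that each inequality in (1) is strict wherever its left side is nonzero. In [N, §5.1] he leaves open whether (1) alone implies the pointwise inequalities he needs. We show that it does.

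### Previous proofs

Labourie [L] proved the immersion theorem for Hitchin components (here $d=n(2g-2)$), using a Pfaffian system for cyclic surfaces. The case $n=2$ is contained in [C1, AC, CTT].

Nie's proof constructs an A-surface from $(E,\Phi)$, analyses its second variation of area, and controls one of the terms by a four-step maximum principle argument adapted from Dai and Li [DL1].

Two later works give results more general than Theorem 1.

- Collier, Toulisse and Wentworth [CTW, Theorems D and G] construct the joint moduli space of Higgs bundles over Teichmüller space. They determine the kernel of an indefinite Hermitian form on it, and use the root-of-unity symmetry to obtain symplectic immersions at cyclic points.
- Li and Zhang [LZ] develop cyclic surfaces for general graded Lie algebras. They prove rigidity under variations through such surfaces, including on noncompact surfaces.

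### What is new

Our proof of Theorem 1 rests on Proposition 4, which says that holonomy stationary at four values of the spectral parameter forces the Higgs data to be stationary. The cyclic symmetry supplies $2n\ge4$ such values. The proof needs no auxiliary surface, maximum principle, root system or geometric structure on a moduli space.

In Theorem 2 we keep Nie's idea of treating the spacelike and timelike normal directions with opposite signs. His maximum principle argument is replaced by one integration and the fact that a nonnegative convex sequence vanishing at both ends is zero.

Neither proof uses a result of [N], [CTW] or [LZ].

## 2. Proof of Theorem 1

We use the standard facts that define $\Psi$ and its differential. Dots denote derivatives at $t=0$.

- A stable Higgs bundle with trivial determinant has a unique harmonic metric of determinant one, that is, a metric whose Chern connection $\nabla$ makes $D=\nabla+\Phi+\Phi^*$ flat [H, S1]. It depends smoothly on the data, and $\Psi$ is the holonomy of $D$.
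- If the holonomy of a path $D_t$ of flat connections is stationary up to conjugation, then $\dot D=D\xi$ for some $\xi\in\Omega^0(\operatorname{End}E)$ [G].
- Write the $(1,0)$-forms of a path of complex structures locally as multiples of $dz+\beta_t\,d\bar z$, with $\beta_0=0$. Its tangent vector in Teichmüller space is the class of $\dot\beta$ in $H^{0,1}(X,K^{-1})$.

### 2.1. Four spectral values suffice

In this subsection $(E,\bar\partial,\Phi)$ is any Higgs bundle on a closed Riemann surface, with any Hermitian metric. Write $\nabla=\partial+\bar\partial$ for the Chern connection. The operators
$$D''=\bar\partial+\Phi,\qquad D'=\partial+\Phi^*$$
act on $\Omega^\bullet=\Omega^\bullet(\operatorname{End}E)$ by commutators, and $(D'')^2=0$. Put
$$W=D'\Omega^0+D''\Omega^0\subset\Omega^1 .$$
The following lemma is an elementary case of the Hodge theory in [S2, §2].

**Lemma 3.** *A $D''$-closed element of $W$ is $D''$-exact.*

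*Proof.* If $D'p+D''b$ is $D''$-closed, then $D''D'p=0$. Writing $\Phi=\phi\,dz$, this reads
$$-\nabla_{\bar z}\nabla_zp+[\phi,[\phi^*,p]]=0.$$
Take the inner product with $p$ and integrate by parts:
$$\int\big(|\nabla_zp|^2+|[\phi^*,p]|^2\big)\,i\,dz\wedge d\bar z=0.$$
Hence $D'p=0$. ∎

Now let the complex structure of the surface, the Higgs bundle and the metric depend smoothly on $t$, with the smooth bundle $E$ fixed. Put
$$D^\lambda_t=\nabla_t+\lambda\Phi_t+\lambda^{-1}\Phi_t^*,\qquad \lambda\in\mathbb C^*.$$
Types of forms, and symbols without a subscript $t$, refer to $t=0$.

**Proposition 4.** *Suppose that $\dot D^\lambda$ is $D^\lambda$-exact for four distinct values of $\lambda$. Then:*

1. *the $(0,1)$-form $\dot\beta\Phi=\dot\beta\phi\,d\bar z$ is $D''$-exact;*
2. *if the complex structure of the surface is constant, then $\dot{\bar\partial}+\dot\Phi$ is $D''$-exact.*

*Proof.* Multiply the $(0,1)$-part of both sides of $\dot D^\lambda=D^\lambda\xi_\lambda$ by $\lambda$, leaving the $(1,0)$-part unchanged. The right side becomes $D'\xi_\lambda+\lambda D''\xi_\lambda$, which lies in $W$. With $C=\frac{d}{dt}\Phi_t^*|_{t=0}$, the left side becomes
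$$P(\lambda)=\lambda^2\,\dot\Phi^{0,1}+\lambda\,(\dot\nabla^{0,1}+\dot\Phi^{1,0})+(\dot\nabla^{1,0}+C^{0,1})+\lambda^{-1}C^{1,0}.$$
So $\lambda P(\lambda)$, viewed in the vector space $\Omega^1/W$, is a polynomial of degree at most three with four roots. Therefore all the coefficients of $P$ lie in $W$.

Since $\Phi_t=\phi_t(dz+\beta_t\,d\bar z)$, the leading coefficient is $\dot\beta\phi\,d\bar z$. It is $D''$-closed because it has type $(0,1)$ and $[\phi,\phi]=0$.

If the complex structure is constant, the next coefficient is $\dot{\bar\partial}+\dot\Phi$. It is $D''$-closed, as we see by differentiating $(\bar\partial_t+\Phi_t)^2=0$.

Lemma 3 now gives both claims. ∎

### 2.2. The cyclic symmetry

Let $v\in\ker d\Psi$. Represent $v$ by a smooth path of data, and identify each $L_{k,t}$ smoothly with $L_k$. Then $\dot D=D\xi$ for some $\xi$.

We use the usual symmetry of cyclic Higgs bundles [B]. For $\zeta^{2n}=1$, let $\sigma_\zeta$ act on $L_k$ by $\zeta^k$. It is holomorphic for every $t$, and
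$$\sigma_\zeta\Phi_t\sigma_\zeta^{-1}=\zeta\Phi_t.$$
The fields $\Phi_t$ and $\zeta\Phi_t$ have the same harmonic metric. By uniqueness, $\sigma_\zeta$ is unitary, and hence $\nabla_t$-parallel. Thus $\sigma_\zeta D_t\sigma_\zeta^{-1}=D_t^\zeta$, and
$$\dot D^\zeta=D^\zeta(\sigma_\zeta\xi\sigma_\zeta^{-1}).$$
There are $2n\ge4$ such $\zeta$, so Proposition 4 applies to every path representing $v$.

**The Riemann surface is stationary.** By part 1, $\dot\beta\Phi=\bar\partial b$ for some $b\in\Omega^0$. The entry of this equation from $L_0=\mathcal O$ to $L_1=K^{-1}$ is
$$\dot\beta/\sqrt2=\bar\partial b_{10}.$$
So $v$ projects to zero in Teichmüller space.

**The triple $(M,\mu,\nu)$ is stationary.** We may now represent $v$ by a path in which $X$ and the smooth bundle $M$ are fixed. By part 2, there is $b\in\Omega^0$ with
$$\dot{\bar\partial}=\bar\partial b,\qquad\dot\Phi=[\Phi,b].\tag{2}$$
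Let $Q$ be the symmetric form that pairs $L_k$ with $L_{-k}=L_k^{-1}$ with sign $(-1)^k$. For all $t$, the form $Q$ is holomorphic and $\Phi_t$ is $Q$-skew. Hence (2) is preserved when $b$ is replaced by minus its $Q$-adjoint. It is also preserved under conjugation of $b$ by $\sigma_\zeta$. By averaging, we may assume that $b$ is $Q$-skew and commutes with every $\sigma_\zeta$.

Then $b$ preserves $L_n\oplus L_{-n}$ and each $L_k$ with $|k|<n$. Skewness makes it diagonal, with entries $b_{-k}=-b_k$. The constant entries of $\Phi$ in (2) give
$$0=b_0=b_1=\dots=b_{n-1}.$$
So $e^{tb}$ is induced by a smooth automorphism of $M$, and conjugating by it does not change the path in $\mathcal F_d$. By (2), the conjugated data $e^{tb}(\bar\partial_t+\Phi_t)e^{-tb}$ have zero derivative at $t=0$. Hence $v=0$. ∎

## 3. Proof of Theorem 2

### 3.1. The structure equations

We first derive the part of Nie's structure theory that we need. Add a trivial line $T_0=\mathbb R$, and define $\alpha_1$ by $\alpha_1(v)1=v$ for $v\in T\Sigma$. On $V=T_0\oplus\dots\oplus T_n$ define:

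- the *positive* metric $h$, with $h(1,1)=1$ and $h=(-1)^{k+1}\langle\cdot,\cdot\rangle$ on $T_k$ for $k\ge1$;
- the connection $\nabla$, trivial on $T_0$ and equal to the block-diagonal part of the Levi-Civita connection on the rest;
- the form $\alpha=\alpha_1+\dots+\alpha_n$, which raises the index by one.

The connection $\nabla$ preserves $h$. All norms and adjoints refer to $h$ or its Hermitian extension.

Since $Y$ is locally a quadric $\langle x,x\rangle=-1$, the bundle $V$ carries the flat connection of the ambient vector space. Because the signs alternate, this connection is $\nabla+\alpha+\alpha^{\mathsf T}$.

If $\alpha_k\equiv0$ for some $k<n$, then $T_0\oplus\dots\oplus T_{k-1}$ is parallel for the flat connection. So Nie's assumption that $\Sigma$ is not locally contained in a pseudo-hyperbolic subspace of codimension four implies our nonvanishing assumption.

In a conformal coordinate $z=x+iy$, put $a=\alpha(\partial_z)$ and $\bar a=\alpha(\partial_{\bar z})$. The parts of the flatness equation that raise the index by $2$, $1$ and $0$ are
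$$a\bar a=\bar aa,\qquad\nabla_{\bar z}a=\nabla_z\bar a,\qquad[\nabla_{\bar z},\nabla_z]=[a,a^*]-[\bar a,\bar a^*].\tag{3}$$

Let $s_k=a^k1\in T_k\otimes\mathbb C$. Then $s_1=\partial_z$, and $s_k\,dz^k$ is globally defined. The form $\alpha_2$ is the second fundamental form, so minimality says that $\bar as_1=0$. By (3), $\bar as_k=0$ for all $k\ge1$. Hence $s_{k+1}=\alpha(\partial_x)s_k$ for $k\geq1$, and conformality shows that $s_1,\dots,s_{n-1}$ are isotropic.

We claim that the $s_k$ are holomorphic, and not identically zero for $k<n$. This is clear for $s_1$. Suppose it holds for some $k$ with $1\le k<n$. Locally, $T_k\otimes\mathbb C$ is the orthogonal sum of two conjugate parallel isotropic lines. The section $s_k$ lies in one of them, say $\ell_k$. Then $\bar a$ kills $\ell_k$ and $a$ kills $\bar\ell_k$. By (3), $a|_{\ell_k}$ is holomorphic, and so is $s_{k+1}$. Moreover, $s_{k+1}\equiv0$ only if $\alpha_{k+1}\equiv0$. This proves the claim.

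It follows that $a_k=a|_{T_{k-1}\otimes\mathbb C}$ has rank at most one, and that $\bar aa=0$. Define smooth functions on $\Sigma$ by
$$f_k=\frac{|a_k|^2}{|\partial_z|^2}=\frac{|s_k|^2}{|s_1|^2|s_{k-1}|^2}\qquad(1\le k\le n),$$
so that $f_1=1$. Put
$$\kappa_k=f_{k+1}-f_k,\quad r_k=f_{k+1}/f_k\quad(1\le k<n),\qquad\kappa_0=\kappa_n=0 .$$
Near a zero of $\alpha_k$ of order $m$, the function $f_k$ is $|z|^{2m}$ times a positive smooth function. Thus **hypothesis (1) makes every $r_k$ smooth on $\Sigma$**.

For a holomorphic section $s$ of $V\otimes\mathbb C$, the last equation in (3) gives
$$\partial_z\partial_{\bar z}\log|s|^2=\frac{|a^*s|^2-|as|^2-|\bar a^*s|^2+|\bar as|^2}{|s|^2}+\frac{|\nabla_zs|^2|s|^2-|h(\nabla_zs,s)|^2}{|s|^4}.$$
The last term is nonnegative, and vanishes if $s$ lies in a parallel line. Take $s=s_k$ with $k\geq1$, so that $|a^*s|=|a_k||s|$.

- If $k<n$, then $|as|=|a_{k+1}||s|$ and $\bar as=0$. Also $\bar a^*s=0$, because $\bar a_k$ takes values in $\bar\ell_k\perp\ell_k$.
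- If $k=n$, then $as=\bar as=0$ and $|\bar a^*s|\le|a_n||s|$.

The Laplacian of $\Sigma$ is $\Delta=2|\partial_z|^{-2}\partial_z\partial_{\bar z}$. Therefore, away from zeros,
$$\tfrac12\Delta\log|s_k|^2=-\kappa_k\quad(0\le k<n),\qquad\tfrac12\Delta\log|s_n|^2\ge0 .$$
In particular, $\kappa_1$ is the Gauss curvature. Since $r_k=|s_{k+1}|^2|s_{k-1}|^2/|s_k|^4$, we obtain
$$\tfrac12\Delta\log r_k\ \ge\ 2\kappa_k-\kappa_{k-1}-\kappa_{k+1}\qquad(1\le k<n).\tag{4}$$
By continuity, this holds on all of $\{r_k>0\}$. If $\alpha_n\equiv0$, that set is empty for $k=n-1$.

### 3.2. A convex sequence

**Lemma 5.** $1=f_1\ge f_2\ge\dots\ge f_n$.

*Proof.* We use the cutoff from the usual proof of Kato's inequality. Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Put $w=\log r_k$. The function $\chi(w/\varepsilon)$ has compact support in $\{r_k>0\}$, so
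$$\int\chi(w/\varepsilon)\,\Delta w=-\frac1\varepsilon\int\chi'(w/\varepsilon)\,|dw|^2\le0.$$
Insert (4) and let $\varepsilon\to0$:
$$2\int_{\{r_k>1\}}\kappa_k\ \le\int_{\{r_k>1\}}(\kappa_{k-1}+\kappa_{k+1}).$$
Put $m_k=\int_\Sigma\max(\kappa_k,0)$. Since $\kappa_k=f_k(r_k-1)$, the left side equals $2m_k$. Hence
$$2m_k\le m_{k-1}+m_{k+1}.$$
The sequence $(m_k)$ is nonnegative and convex, with $m_0=m_n=0$. So it vanishes, and every $\kappa_k\le0$. ∎

This lemma takes the place of the maximum principles of Dai and Li [DL1, DL2].

### 3.3. The Jacobi equation

Let $e_1,e_2$ be a local orthonormal frame of $T\Sigma$, and let $\mathrm{II}$ be the second fundamental form. A Jacobi field is a normal field $\xi=\xi_2+\dots+\xi_n$ satisfying
$$\Delta^N\xi+\sum_{i,j}\langle \mathrm{II}(e_i,e_j),\xi\rangle\,\mathrm{II}(e_i,e_j)-2\xi=0.\tag{5}$$
Here $\Delta^N$ is the Laplacian of the normal connection $\nabla+\Gamma$, where $\Gamma$ is the normal block of $\alpha+\alpha^{\mathsf T}$.

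Take the $h$-product of (5) with $\xi$ and integrate. Since $\Gamma$ is $h$-symmetric, the first term gives
$$-\int h\big((\nabla+\Gamma)\xi,(\nabla-\Gamma)\xi\big)=-\int\big(|\nabla\xi|^2-|\Gamma\xi|^2\big).$$
The second term contributes a nonpositive amount, because $\mathrm{II}$ takes values in $T_2$, where $\langle\cdot,\cdot\rangle=-h$. Therefore
$$\int\big(|\nabla\xi|^2+2|\xi|^2-|\Gamma\xi|^2\big)\le0.\tag{6}$$

To bound $|\Gamma\xi|^2=\sum_i|\Gamma(e_i)\xi|^2$ at a point, normalize $|\partial_z|=1$ there. Since $\xi$ is real and $\bar aa=0$,
$$\tfrac12|\Gamma\xi|^2=|\Gamma(\partial_z)\xi|^2\le|a\xi+\bar a^*\xi|^2=\sum_{k=2}^n\big(|a\xi_k|^2+|\bar a^*\xi_k|^2\big).$$
For $k<n$, the real vector $\xi_k$ has components of equal norm in $\ell_k$ and $\bar\ell_k$. The first is killed by $\bar a^*$ and the second by $a$. So the $k$th summand is at most $\frac12(f_{k+1}+f_k)|\xi_k|^2$. The last summand is at most $f_n|\xi_n|^2$, since $a\xi_n=0$.

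Lemma 5 now gives $|\Gamma\xi|^2\le2f_2|\xi|^2$. By (6),
$$\int\big(|\nabla\xi|^2+2(1-f_2)|\xi|^2\big)\le0.$$
Both terms are nonnegative, so $\nabla\xi=0$ and $|\xi|$ is constant. By Gauss–Bonnet,
$$\int(1-f_2)=-\int\kappa_1=4\pi(g-1)>0.$$
Hence $\xi=0$. ∎

### 3.4. Nie's question

Nie's hypothesis $(\star)$ in [N, §5.1] says that $f_1>f_2>\dots>f_n$ on a dense open set. We did not need these strict inequalities, but they follow quickly.

**Corollary 6.** *Under the hypotheses of Theorem 2, $r_k<1$ everywhere for $1\le k<n$. In particular, $(\star)$ holds.*

*Proof.* By Lemma 5, $r_k\le1$ and all $\kappa_j\le0$. So (4) gives
$$\tfrac12\Delta\log r_k\ge2f_k(r_k-1)\ge2f_k\log r_k.$$
By Hopf's strong maximum principle, the closed set $\{r_k=1\}$ is open. If it is nonempty, then $r_k\equiv1$ and $\kappa_k\equiv0$, and (4) forces $\kappa_{k-1}\equiv0$. Repeating this gives $\kappa_1\equiv0$, which contradicts Gauss–Bonnet. ∎
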